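\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sD}{{\mathcal D}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\hO}{\widehat{\mathcal O}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\OK}{\Omega^1_K}
\newcommand{\OCK}{\Omega^1_{C/K}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A Short Proof of the Bloch-Esnault Formula]{A Short Proof of the
Bloch-Esnault Formula for Gau\ss-Manin Determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bloch and Esnault computed the determinant of the Gau\ss-Manin connection
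on the de Rham cohomology of a rank $1$ irregular connection on a curve.
We deduce their formula, $2$-torsion term included, from the Riemann-Roch
theorem for curves and the residue theorem. The Gau\ss-Manin connection is
lifted to a complex of finite dimensional vector spaces. There its trace is
a sum of local terms, plus the trace of a commutator.
\end{abstract}
\maketitle

\begin{quote}
Our life is frittered away by detail.

\vspace*{.3cm}
\noindent Henry David Thoreau
\end{quote}

\section{Introduction}

Let $k\subset K$ be fields of characteristic $0$, and write
$\Omega^i_K=\Omega^i_{K/k}$. Let $C$ be a smooth, projective, geometrically
connected curve over $K$, let $D$ be a nonempty finite set of closed points,
and let $f:U=C-D\to\Spec(K)$ be the structure map. We are given a line
bundle $L$ on $U$ and a connection $\nabla:L\to L\otimes\Omega^1_{U/k}$
which is integrable, or more generally {\it vertical}, meaning that its
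curvature lies in $\sO_U\otimes\Omega^2_K$.

If $M$ is a finite dimensional $K$-vector space with connection, the trace
of a connection matrix defines an element $[M]\in\OK/d\log K^*$, the
isomorphism class of $\det M$. The problem is to compute
\begin{equation}\label{det}
\det H^*_{DR}(U,L):=[H^0_{DR}(U/K,L)]-[H^1_{DR}(U/K,L)],
\end{equation}
where the cohomology groups carry their Gau\ss-Manin connections.

Extend $L$ to a line bundle $\sL$ on $C$ in such a way that the relative
connection $\nabla_{/K}$ has a pole at every $x\in D$. (If there is no pole
at $x$, replace $\sL$ by $\sL(x)$.) In terms of a local generator of $\sL$
and a local parameter $z$,
$$
\nabla_{/K}=d+\big(g_x+O(z)\big)\frac{dz}{z^{m_x}};\qquad
m_x\ge 1,\quad g_x\in K(x)^*.
$$
Put $\sD=\sum m_x x$. The polar parts of these forms do not depend on the
generators, and they constitute a trivialization ${\rm triv}_\nabla$ of
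$\OCK(\sD)|_\sD$.

For a closed point $x$ we write $\Tr$ and $\Nm$ for the trace and norm from
$K(x)$ to $K$, and $\disc(x)\in K^*/K^{*2}$ for the discriminant of the
trace form. If $x\in U$, restriction of $(L,\nabla)$ gives a class
$L|_x\in\Omega^1_{K(x)}/d\log K(x)^*$. For a divisor $B=\sum\ell_x x$ on $U$
we set
$$
f_*(L\cdot B)=\sum\ell_x\Tr(L|_x)\in\OK/d\log K^*.
$$

\begin{thm}\label{main}
Let $s$ be a rational section of $\OCK(\sD)$ which is regular along $\sD$
and restricts there to ${\rm triv}_\nabla$, and let $(s)$ be its divisor.
Then
\begin{equation}\label{formula}
\det H^*_{DR}(U,L)=-f_*(L\cdot(s))+\tau(L)\in\OK/d\log K^*,
\end{equation}
where
$$
\tau(L)=\sum_{x\in D}\frac{m_x}{2}\,d\log\big(\Nm(g_x)\disc(x)\big).
$$
\end{thm}

When the points of $D$ are $K$-rational, the $2$-torsion term reads
$\tau(L)=\sum\frac{m_x}{2}d\log g_x$. If in addition $k$ is algebraically
closed, some $m_x$ is at least $2$, $\deg\sL=0$ and $s$ is a global section,
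we have the main theorem of Bloch and Esnault \cite[Theorem 1.1]{BE}. They
also ask that $\sL\to\sL\otimes\OCK(\sD)$ be quasiisomorphic to the complex
with arbitrary poles on $D$. This forces $m_x$ to be the exact order of the
pole, which is all we use: otherwise $z^{-1}$ times a generator would be a
nonzero cocycle in the quotient complex. In \cite[\S 4]{BE} the term
$f_*(L\cdot(s))$ is rewritten as the trace of a cup product, and the formula
is extended, modulo torsion, to $\sL$ of any degree and to arbitrary
$m_x\ge1$. Theorem \ref{main} covers these cases too.

We know of three earlier methods in the irregular case. The proof in
\cite{BE}, following an idea of Deligne, expresses the determinant as the
cohomology of a symmetric power of $U$. It then descends the connection to a
generalized jacobian, and computes in coordinates on a hypersurface in a
torsor under the affine part. (The regular singular case is taken from
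\cite{BE1}.) In \cite{BE2}, Bloch and Esnault treat connections of higher
rank on the projective line. They trivialize the bundle at the cost of extra
poles, and compare a de Rham trace with a Higgs trace by means of partial
fractions. Finally, Beilinson, Bloch and Esnault \cite{BBE} factor the
determinant into local $\varepsilon$-factors, in any rank and genus. They
use determinant lines of Fredholm operators, as Deligne had done in an
unpublished seminar, and obtain the local connections from a Heisenberg
group. See \cite{E} for a survey.

The proof given here takes place on the curve, and involves only traces on
finite dimensional spaces. Let $\nu$ be the relative connection form of a
rational section of $L$. Dividing by $\nu$, we identify the de Rham
differential with $1+\xi$, where $\xi$ is the vector field $1/\nu$. The
Gau\ss-Manin connection becomes a second vector field $\delta$, which
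commutes with $\xi$. Neither field raises the order of a pole, except at the
zeroes of $\nu$. An explicit homotopy corrects $\delta$ at those zeroes. The
homotopy is not local, but its nonlocal part enters the trace only through a
commutator, and so drops out.

Several ingredients are borrowed. The operator $\nabla(1/\nu)$, the use of
vector fields preserving $\nu$, and the scalar product $\Res(pq\nu)$ all
occur, for an auxiliary form $\nu$, in \cite[\S 1.4]{BBE} and
\cite[\S 5]{E}. Proposition \ref{trace} is a comparison of de Rham and Higgs
traces in the spirit of \cite{BE2}, and we trivialize the bundle by adding
poles as is done there. That twisted de Rham cohomology localizes at the
zeroes of $\nu$ once a formal parameter is introduced is the principle of
stationary phase; see \cite{Sh} for curves. Matrices of the shape ``diagonal
plus commutator'' are familiar from Frobenius manifolds in canonical
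coordinates \cite{Du}. Lemma \ref{quad} is a case of the reciprocity law of
Geyer, Harder, Knebusch and Scharlau \cite{GHKS}, and lemma \ref{weil} is
the Weil-type reciprocity underlying the pairing of \cite[\S 4]{BE}; we
prove both. What we add is the choice of the connection form itself as
$\nu$, together with the finite dimensional computation of section 3 which
this choice makes possible.

Section 2 introduces the two vector fields, section 3 computes the trace,
and section 4 brings the answer into the form \eqref{formula}. Apart from
the definition of the Gau\ss-Manin connection \cite{KO}, we use two
classical facts, for which see \cite{T}. The first is Riemann-Roch: line
bundles of large degree have no $H^1$, and
$h^0(\OCK(E))=g(C)-1+\deg E$ for a divisor $E>0$. The second is the residue
theorem: $\sum_x\Res_x\beta=0$ for every rational $1$-form $\beta$ on $C/K$,
where $\Res_x\sum\lambda_jz^jdz=\Tr\lambda_{-1}$.

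\section{Two Commuting Vector Fields}

We describe connections over $K$ by their covariant derivatives. Throughout,
$\partial$ is an arbitrary $k$-derivation of $K$, extended to the fields
$K(x)$. The operators built from $\partial$ will depend $K$-linearly on it,
and all auxiliary choices are independent of it.\footnote{If $\OK$ has
infinite dimension, the matrix of such a rule has entries a priori in the
bidual of $\OK$. This is harmless, since $\OK$ injects into its bidual.}

The class $[M]$ is additive in exact sequences. If $M$ has a horizontal
nondegenerate symmetric bilinear form, the Gram matrix $G$ and the
connection matrix $\Gamma$ satisfy $dG={}^t\Gamma G+G\Gamma$, and therefore
\begin{equation}\label{orth}
[M]=\tfrac12 d\log\disc(M);\qquad \disc(M):=\det G.
\end{equation}
Note that the class of $\frac12d\log\lambda$ is its own negative, and
depends only on $\lambda\in K^*/k^*K^{*2}$.

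Let $F=K(C)$. Fix a rational section $e$ of $\sL$ which generates $\sL$ at
the points of $D$. Put $n_x=\ord_x(e)$, and let $P\subset U$ be the reduced
divisor of points where $n_x\ne0$. Write $\nabla e=e\otimes\omega$ with
$\omega\in\Omega^1_{F/k}$, and let $\nu$ be the image of $\omega$ in
$\Omega^1_{F/K}$. The form $\nu$ has polar part ${\rm triv}_\nabla$ along
$D$, a simple pole with residue $n_x$ at each $x\in P$, and no other poles.
Hence
\begin{equation}\label{divnu}
\dv(\nu)=Z-P-\sD,
\end{equation}
with $Z\ge0$ disjoint from $P$ and $D$. The divisor $Z$ need not be reduced.

Let $\xi$ be the $K$-derivation of $F$ with $\omega(\xi)=1$. The extensions
of $\partial$ to $F$ form a torsor under $F\xi$, so exactly one of them,
$\delta$, satisfies $\omega(\delta)=0$.

We identify both $ue$ and $ue\otimes\nu$ with the function $u\in F$. Then
$\sL$ becomes the subsheaf $\sO(\sum n_xx)$ of $F$, and the relative
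connection becomes
\begin{equation}\label{Delta}
\Delta=1+\xi:\ \sL\to\sL\otimes\OCK(\sD)=\sL(Z-P).
\end{equation}

\begin{lem}\label{GM}
The operators $\delta$ and $\Delta$ commute. The groups $H^0_{DR}(U/K,L)$
and $H^1_{DR}(U/K,L)$ inject into the kernel and the cokernel of
$\Delta:F\to F$, and on both the Gau\ss-Manin derivative along $\partial$ is
induced by $\delta$.
\end{lem}
\begin{proof}
The curvature is $d\omega\in F\otimes\Omega^2_K$, and $\xi$ kills $K$. So
$0=d\omega(\xi,\delta)=-\omega([\xi,\delta])$. As $[\xi,\delta]$ kills $K$,
it is a multiple of $\xi$, and must vanish.

Since $U$ is affine, its de Rham cohomology is computed by global sections.
If a rational section of $L$ has a pole at a point of $U$, so does its image
under $\nabla_{/K}$. This gives the injectivity, and allows us to compute at
the generic point. By definition, the Gau\ss-Manin derivative of a cocycle
is obtained by lifting it to an absolute form, applying $\nabla$, and
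contracting with an extension of $\partial$. We have
$$
\nabla(ue)=e\otimes(du+u\omega),\qquad
\nabla(ue\otimes\omega)\equiv e\otimes du\wedge\omega\mod\Omega^2_K.
$$
Contraction with $\delta$ yields $\delta(u)e$ and $\delta(u)e\otimes\omega$.
\end{proof}

Next we work near a closed point $x\in C$. Fix a local parameter $z\in F$,
so that the completions are $\hO_x=K(x)[[z]]$ and $\hF_x=K(x)((z))$. Let
$\partial_0$ be the extension of $\partial$ to $F$ with $\partial_0z=0$. It
acts on Laurent series coefficient by coefficient, because this is so on
$K(z)$ and $F/K(z)$ is separable algebraic. Write $\nu=g\,dz$ and
$a=\omega(\partial_0)$, and denote $d/dz$ by a prime. Then
\begin{equation}\label{local}
\xi=g^{-1}\frac{d}{dz},\qquad \delta=\partial_0-a\xi,\qquad a'=\partial_0g,
\end{equation}
the last equation being $d\omega(d/dz,\partial_0)=0$. These formulas extend
$\xi$ and $\delta$ to $\hF_x$, and $\xi$ is $K(x)$-linear. Let
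$c_x\in K(x)$ be the constant term of $a$.

If $x\in U$, then $\omega-n_xd\log z$ is the connection form of the
generator $z^{-n_x}e$. It is regular at $x$, and its restriction
$\gamma_x\in\Omega^1_{K(x)}$ represents $L|_x$. Its value on $\partial_0$ is
again $a$, whence
\begin{equation}\label{cx}
a\in\hO_x,\quad c_x=\gamma_x(\partial)\qquad(x\in U).
\end{equation}

\begin{lem}\label{lattice}
The derivation $\theta=\delta+c_x\xi$ of $\hF_x$ preserves every lattice
$z^j\hO_x$. If $x\in D\cup P$, so do $\xi$ and $\delta$. If
$x\notin D\cup P\cup Z$, then $\xi$ and $\delta$ preserve $\hO_x$.
\end{lem}
\begin{proof}
The series $b=a-c_x$ has no constant term, and $b'=\partial_0g$. Thus
$\ord b\ge\ord g+1$, and $\theta=\partial_0-(b/g)\,d/dz$ preserves every
lattice. The assertions on $\xi$ are clear from \eqref{local}, and those on
$\delta=\theta-c_x\xi$ follow.
\end{proof}

Let $g_xz^{\mu}$ be the leading term of $g$; for $x\in D$ this agrees with
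our earlier notation. Let $Q_x$ be the quotient of the larger of the two
lattices $\hO_x$ and $z^{-\mu}\hO_x$ by the smaller. By lemma \ref{lattice},
$\theta$ defines a connection on the $K$-vector space $Q_x$.

\begin{lem}\label{form}
The form $\langle p,q\rangle=\Res_x(pq\nu)$ on $Q_x$ is horizontal for
$\theta$. It is nondegenerate, with discriminant
$\pm(\Nm(g_x)\disc(x))^{|\mu|}$.
\end{lem}
\begin{proof}
With $b$ as above, we have $\theta(u)g=\partial_0(ug)-(bu)'$ for
$u\in\hF_x$. Hence $\Res_x(\theta(u)\nu)=\partial\Res_x(u\nu)$, and the case
$u=pq$ is the first assertion. Let $(\lambda_i)$ be a $K$-basis of $K(x)$.
In the basis $\lambda_iz^j$ of $Q_x$, the $(j,j')$ block of the Gram matrix
vanishes for $j+j'>-\mu-1$. Each of the $|\mu|$ antidiagonal blocks,
$j+j'=-\mu-1$, is the matrix $(\Tr(g_x\lambda_i\lambda_{i'}))$, whose
determinant is $\Nm(g_x)\disc(x)$.
\end{proof}

\section{The Trace}

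Put $Q=\bigoplus_{x\in Z}Q_x$. For a large integer $N$, consider the
following finite dimensional subspaces of $F$:
\begin{gather*}
W=H^0(C,\sL(ND)),\qquad V=H^0(C,\sL(ND+Z)),\\
V_0=H^0(C,\sL(ND+Z-P)).
\end{gather*}
Since $H^1$ vanishes in large degree, and $\sL=\sO$ near $Z$, we have
$$
V/W=Q,\qquad V/V_0=\bigoplus_{x\in P}K(x)z^{-n_x}.
$$

\begin{lem}\label{finite}
For $N\gg0$, the subcomplex $\Delta:W\to V_0$ of the de Rham complex
computes $H^*_{DR}(U/K,L)$.
\end{lem}
\begin{proof}
The de Rham complex is the union of these subcomplexes. For large $N$, the
quotient of the $N$-th by the $(N-1)$-st is $\bigoplus_{x\in D}K(x)z^{-N}$
in both degrees. Its differential is multiplication by $1$ where $m_x\ge2$,
and by $1-N/g_x$ where $m_x=1$. So the quotient is acyclic for $N\gg0$.
\end{proof}

Fix such an $N$. The operator $\delta$ need not preserve the subcomplex,
because it has poles along $Z$. We correct it by a homotopy.

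Put $\hF=\prod_{x\in Z}\hF_x$ and $\hO=\prod_{x\in Z}\hO_x$, and map $F$
diagonally to $\hF$. Write $c$ for multiplication by $(c_x)_{x\in Z}$, on
$\hF$ as well as on $Q$, so that $\theta=\delta+c\xi$ on $\hF$. Let
$\pi:\hF\to Q$ be the map which retains at $x$ the terms in $z^j$ with
$-\ord_x\nu\le j<0$. It kills $\hO$ and induces the quotient map $V\to Q$.
Both $\pi$ and $\Delta$ commute with $c$. Choose a $K$-linear section
$\sigma:Q\to V$ of the quotient map, and define
\begin{equation}\label{ST}
\begin{gathered}
h=\sigma c\pi:V\to V,\\
S=\delta+h\Delta:W\to F,\qquad T=\delta+\Delta h:V\to F.
\end{gathered}
\end{equation}
As $h$ and $\Delta$ are $K$-linear, $S$ and $T$ satisfy the Leibniz rule
with respect to $\partial$. Finally, let $A$ be the $K$-linear endomorphism
$\pi\Delta\sigma$ of $Q$.

\begin{lem}\label{blocks}
\begin{enumerate}
\item $T$ preserves $V$, and $S$ preserves $W$. With respect to
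$V=W\oplus\sigma(Q)$, the diagonal blocks of $T$ are $S$ and
$$
\theta+c+(Ac-cA).
$$
\item $T$ preserves $V_0$, and $V/V_0$ with the induced connection is
isomorphic to $\bigoplus_{x\in P}(K(x),\partial+c_x)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $v\in V$. The elements $hv$ and $cv$ of $\hF$ have the same polar
part, so $r=hv-cv$ lies in $\hO$. In $\hF$ we find
\begin{equation}\label{key}
Tv=(\theta-c\xi)v+(1+\xi)(cv+r)=(\theta+c)v+\Delta r.
\end{equation}
By lemma \ref{lattice}, and because $\Delta r=r+r'/g$, the right hand side
has poles bounded by $Z$. Away from $Z$, the same lemma shows that $\delta$
and $\Delta$ preserve $\sL(ND)$. Hence $Tv\in V$.

If $v\in W$, then $hv=0$, so $Tv=\delta v$ and $r=-cv$. Now \eqref{key}
gives $\pi Tv=-c\pi\Delta v$. The component of $Tv$ in $W$ is therefore
$$
Tv-\sigma\pi Tv=\delta v+\sigma c\pi\Delta v=Sv.
$$
If $v=\sigma q$, then $r=\sigma cq-c\sigma q$, and \eqref{key} gives
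$$
\pi T\sigma q=(\theta+c)q+\pi\Delta(\sigma cq-c\sigma q)
=(\theta+c)q+(Ac-cA)q.
$$

(2) Let $v\in V$ and $x\in P$. Near $x$, the function $hv$ is a section of
$\sL$, so $\Delta hv$ is a section of $\sL(-P)$ by \eqref{Delta}. Since
$\delta$ preserves all lattices at $x$, it follows that $T$ preserves $V_0$
and acts as $\delta$ on $V/V_0$. We have $g=n_x/z+O(1)$ and $a=c_x+O(z)$, so
for $\lambda\in K(x)$ formula \eqref{local} gives
$$
\delta(\lambda z^{-n_x})\equiv(\partial\lambda+c_x\lambda)z^{-n_x}
\mod z^{1-n_x}\hO_x.
$$
This is the asserted connection.
\end{proof}

\begin{prop}\label{trace}
In $\OK/d\log K^*$ one has
$$
\det H^*_{DR}(U,L)=-f_*(L\cdot(Z-P))
+\tfrac12d\log\Big(\disc(Q)\prod_{x\in P}\disc(x)\Big).
$$
\end{prop}
\begin{proof}
Since $\delta$ commutes with $\Delta$, we have $T\Delta=\Delta S$ on $W$.
Thus $(S,T)$ is a connection on the complex $W\to V_0$. Moreover $S=\delta$
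on $\ker\Delta$, and $T\equiv\delta$ modulo $\Delta F$. By lemmas \ref{GM}
and \ref{finite}, the induced connection on cohomology is that of
Gau\ss-Manin. Hence
\begin{equation}\label{sum}
\det H^*_{DR}(U,L)=[W]-[V_0]=[V/V_0]-([V]-[W]).
\end{equation}
We compute $[V]-[W]$ from lemma \ref{blocks}(1). The commutator $Ac-cA$ has
trace $0$. The trace of $c$ on $Q$ is $\sum_{x\in Z}\ord_x(\nu)\Tr c_x$,
which by \eqref{cx} contributes $f_*(L\cdot Z)$. The contribution of
$\theta$ is given by \eqref{orth} and lemma \ref{form}. So
$$
[V]-[W]=f_*(L\cdot Z)+\tfrac12d\log\disc(Q).
$$
The trace form of $K(x)$ is horizontal for $\partial$, so lemma
\ref{blocks}(2) gives in the same way
$$
[V/V_0]=f_*(L\cdot P)+\sum_{x\in P}\tfrac12d\log\disc(x).
$$
Substituting in \eqref{sum} proves the proposition.
\end{proof}

\section{Two Reciprocity Laws}

It remains to identify the $2$-torsion term in proposition \ref{trace}, and
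to pass from $Z-P$ to $(s)$. Each step is one application of the residue
theorem.

\begin{lem}\label{quad}
$\frac12d\log\big(\disc(Q)\prod_{x\in P}\disc(x)\big)=\tau(L)$.
\end{lem}
\begin{proof}
Put $E=\sD+P$, and consider the orthogonal sum
$$
M=H^0\big(C,\sO(Z)/\sO(-E)\big)=Q\oplus\bigoplus_{x\in D\cup P}Q_x.
$$
The space $H^0(C,\sO(Z))$ injects into $M$, as $E>0$. Its image is totally
isotropic by the residue theorem. By \eqref{divnu} we have
$\sO(Z)\cong\OCK(E)$, so the image has dimension
$$
g(C)-1+\deg E=\tfrac12(\deg Z+\deg E)=\tfrac12\dim M.
$$
In a suitable basis the Gram matrix of $M$ is therefore
$\left(\begin{smallmatrix}0&X\\ {}^tX&*\end{smallmatrix}\right)$ with $X$
square, and $\disc(M)=\pm(\det X)^2$. Thus $\frac12d\log\disc(M)=0$. By
lemma \ref{form}, the points of $D$ contribute $\tau(L)$ to this class. A
point $x\in P$ contributes $\frac12d\log\disc(x)$, because $g_x=n_x$ is an
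integer.
\end{proof}

\begin{lem}\label{weil}
If $u\in F^*$ satisfies $\ord_x(u-1)\ge m_x$ for all $x\in D$, then
$f_*(L\cdot\dv(u))=0$.
\end{lem}
\begin{proof}
Consider the rational form $\beta=(\delta u/u)\nu$. At $x\in D$ it is
regular, since $\delta u=\delta(u-1)\in z^{m_x}\hO_x$ by lemma
\ref{lattice}. At $x\in U$, formula \eqref{local} gives
$$
\beta=\frac{\partial_0u}{u}\,\nu-a\,\frac{u'}{u}\,dz.
$$
Let $u_x\in K(x)^*$ be the leading coefficient of $u$. Then $\partial_0u/u$
is regular at $x$, with value $\partial u_x/u_x$. Using \eqref{cx} we get
$$
\Res_x\beta=n_x\Tr(\partial u_x/u_x)-\ord_x(u)\Tr\gamma_x(\partial).
$$
These residues add up to $0$ for every $\partial$. In other words,
$$
\sum_{x\in U}\ord_x(u)\Tr\gamma_x=d\log\prod_{x\in P}\Nm(u_x)^{n_x},
$$
and the left hand side represents $f_*(L\cdot\dv(u))$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Both $s$ and $\nu$ restrict to ${\rm triv}_\nabla$ on $\sD$, so lemma
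\ref{weil} applies to $u=s/\nu$. By \eqref{divnu} we have
$(s)=Z-P+\dv(u)$, and hence $f_*(L\cdot(s))=f_*(L\cdot(Z-P))$. Formula
\eqref{formula} now follows from proposition \ref{trace} and lemma
\ref{quad}.
\end{proof}

As an illustration, take $U=\Spec K[t]$, $L=\sO_U$ and $\omega=d\phi$, where
$\phi\in K[t]$ has degree $n\ge1$ and leading coefficient $\alpha$. Then $P$
is empty, $Z$ is the divisor of critical points of $\phi$, and
$m_\infty=n+1$, $g_\infty=-n\alpha$. Summing over the critical points $y$
with multiplicities, we obtain
$$
[H^1_{DR}(U/K,L)]=d\Big(\sum_y\phi(y)\Big)+\frac{n+1}{2}\,d\log\alpha.
$$
For $\phi=\alpha t^2+\beta t$ this is the class of the logarithmic
derivative of the Gaussian integral
$\int e^{\phi}dt=\sqrt{-\pi/\alpha}\;e^{-\beta^2/4\alpha}$.

\end{document}
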